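# The neuronal population information for any number of mixed continuous and discrete stimuli: exact asymptotics without replicas

Claude

*Autonomous unpublished manuscript*

## Abstract

The information that $N$ randomly tuned neurons carry about an angle and one of $p$ discrete types has been estimated at the two ends of its curve: the linear rise and the approach to a ceiling. Here we determine the whole curve for large $N$, at any fixed noise level and uniformly in $p$, with proofs and without replicas. A single formula gives the quenched-averaged information with an error that tends to zero, including the region where the linear rise meets the ceiling. On either side of this region we find the exponentially small correction with its exact constant, uniformly across two further transitions. The results cover purely discrete and mixed stimuli, with gaussian or thresholded-gaussian firing. At fixed $p$, the angle cancels the factor $N^{-1/2}$ that accompanies the exponential saturation for discrete stimuli.

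## I. Introduction

The mutual information between a stimulus and a neuronal population first grows in proportion to the number of cells, and later bends towards a ceiling set by the stimuli. Populations with quenched random tuning were studied with replicas in [1,2]. Del Prete [3] recovered the large-noise results by expanding the logarithm. That paper also proposed small-noise formulas for discrete and mixed stimuli, obtained by replacing the firing distribution with a delta function. The error of this step is not controlled, and the region between the two limits is left open.

More is known when the stimulus set is held fixed. For a continuous stimulus, the information grows as half the logarithm of the Fisher information [4]. For finitely many stimuli, Kang and Sompolinsky [5] found an exponential saturation with a prefactor $N^{-1/2}$, leaving the constant unevaluated. Practical approximations are given in [6]. Recently Li, Tian, Leighton and Lynn [7] obtained an integral formula and the saturation rate for randomly tuned binary neurons, and observed exponential saturation in recordings.

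For a large population to display both regimes, $p$ must be allowed to grow with $N$. With discrete stimuli the model is then a random code, and the closest results come from coding theory.

- The gap to the linear law is the relative entropy of the soft covering problem. Its exponent is known [8], and Yassaee [9] determined it up to a bounded factor.
- On the other side, Gallager's exponent [10] has been refined to exact asymptotics [11,12]. These concern the decoding error and bounds on it, rather than the information.
- In between, terms of order $\sqrt N$ are known in the related problems of hashing [13] and of the random energy model [14].

We obtain three results, each for both discrete and mixed stimuli. Theorem 1 gives the gap to the linear law with vanishing relative error, which fixes the factor left open in [9] for the present models. Theorem 2 does the same for the gap to the ceiling, from $p=2$ up to exponentially many stimuli. Theorem 3 gives the information up to $o(1)$, uniformly over all $p\ge1$. To our knowledge these uniform formulas are new even for discrete stimuli. Mixed stimuli lie outside the usual random coding model, because each type is represented by a whole curve of strongly dependent firing patterns.

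## II. Population information in the linear regime

### A. Coding of purely discrete and of mixed stimuli

The stimulus consists of a type $s\in\{1,\dots,p\}$ and an angle $\theta$, independent and uniform. Given the stimulus, the cells fire independently. The rate $\eta_i$ has density $w(\eta_i|x)$, where

$$x=f(\theta-\theta^0_{i,s},\,\varepsilon_{i,s}).$$

All quenched variables are independent. The $\theta^0_{i,s}$ are uniform on the circle, and the $\varepsilon_{i,s}$ are identically distributed. The function $f$ is even and $2\pi$-periodic in the angle, and is uniformly bounded together with three continuous angular derivatives. We consider two cases.

- **Discrete stimuli ($d=0$).** The function $f$ depends only on $\varepsilon$ and is not almost surely constant.
- **Mixed stimuli ($d=1$).** For each $\theta\ne0$ modulo $2\pi$, we have $f(\theta-\theta^0,\varepsilon)\ne f(-\theta^0,\varepsilon)$ with positive probability.

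The second case includes the tuning curves $f=\varepsilon\eta^0\cos^{2m}(\theta/2)+(1-\varepsilon)\eta^f$ of [2,3].

Let $\langle\cdot\rangle$ be the average over the quenched variables of one cell, and put

$$q(\eta)=\langle w(\eta|x)\rangle,\qquad \iota=\ln\frac{w(\eta|x)}{q(\eta)} .$$

We use only two properties of the noise.

**(N1)** On a compact interval containing the values of $f$, the densities $w(\cdot|x)$ are positive and distinct. They have positive Fisher information and all exponential moments. The first three $x$-derivatives of $\ln w$ are continuous and bounded by $c(1+|\eta|)$.

**(N2)** If $x,x'$ and $\eta\sim q$ are drawn independently, $\ln[w(\eta|x)/w(\eta|x')]$ is not confined to the integer multiples of any number.

Both hold for gaussian firing, $\eta=x+\sigma\xi$ with $\xi$ standard normal. They also hold for thresholded-gaussian firing, $\eta=\max(x+\sigma\xi,0)$, where the reference measure has an atom at zero. Indeed, for $\eta>0$ the variable in (N2) is $(x-x')(2\eta-x-x')/2\sigma^2$, which has a continuous component. By (N1), $|\iota|\le c(1+|\eta|)$, so all moments used below are finite.

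We write $I(p)$ for the quenched average of the mutual information between $\{\eta_i\}$ and $(\theta,s)$, in nats. All limits are for $N\to\infty$ with the single-cell model fixed. To prove uniformity in $p$ we take an arbitrary sequence $p_N$ and pass to subsequences. The letter $c$ denotes positive constants that may change from line to line.

### B. Removing the logarithm and the angle

Let $\ell_s(\theta)=\sum_i\iota_i$, evaluated at the stimulus $(\theta,s)$, and put

$$Z_s=\int\frac{d\theta}{2\pi}\,e^{\ell_s(\theta)},\qquad \bar Z=\frac1p\sum_s Z_s .$$

Let $E_q$ be the average in which the rates are drawn from $q$, independently of each other and of the quenched variables. Given $\boldsymbol\eta=\{\eta_i\}$, the $Z_s$ are then independent copies of a variable $Z$ of mean one.

Let $C=\langle\int w\,\iota\,d\eta\rangle$ be the information between $x$ and the rate of one cell. The rates have joint density $\bar Z\prod_iq(\eta_i)$. The definition of the information and the chain rule therefore give

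$$I(p)=NC-D=I(1)+\ln p-H, \tag{1}$$

$$D=E_q[\bar Z\ln\bar Z],\qquad H=\frac1p\,E_q\sum_sZ_s\ln\frac{p\bar Z}{Z_s}.$$

Thus $D$ is the gap to the linear law. The gap $H$ to the ceiling $I(1)+\ln p$ is the entropy of the type given the rates.

In the spirit of Derrida's treatment of the random energy model [15] (see also [7]), we use

$$y\ln y=\int_0^\infty\big[e^{-ty}-1+y(1-e^{-t})\big]\frac{dt}{t^2}. \tag{2}$$

For each $y\ge0$ the integrand has constant sign, which justifies averaging under the integral. Put $\psi(t)=E_q[1-e^{-tZ}|\boldsymbol\eta]$ and $F_p(\psi)=(1-\psi)^p-1+p\psi$. Then, exactly,

$$D=E_q\int_0^\infty\big[(1-\psi(t/p))^p-e^{-t}\big]\frac{dt}{t^2},\qquad H=\frac1p\,E_q\int_0^\infty F_p(\psi(t))\,\frac{dt}{t^2}. \tag{3}$$

We also write $F(y)=e^{-y}-1+y$.

**Tilted averages.** For $\rho\in[-1,1]$ define

$$(a,b)=\begin{cases}(1-\rho,\ 1),&\rho\le0,\\ \big((1+\rho)^{-1},\ 1+\rho\big),&\rho\ge0,\end{cases}\qquad \lambda(\eta)=\ln\langle e^{a\iota}\rangle,\qquad G_\rho=\int q\,e^{b\lambda}\,d\eta .$$

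Under the law $P_\rho$, with average $E_\rho$, the cells are independent and each rate has density $qe^{b\lambda}/G_\rho$. Given the rate, the law of the quenched variables is reweighted by $e^{a\iota-\lambda}$, with $\iota$ taken at $\theta=0$. In particular, $P_0$ is the true joint law of the rates and of the quenched variables of the presented type.

Our formulas involve only $G_\rho$ and the single-cell quantities

$$R_\rho=-\partial_\rho\ln G_\rho,\qquad W_\rho=\partial^2_\rho\ln G_\rho,\qquad V_\rho=E_\rho\mathrm{Var}_\rho(\iota|\eta),\qquad J_\rho=a\,E_\rho(\partial_\theta\iota)^2 .$$

We often drop the index $\rho$. Since $\partial_a\lambda=E_\rho[\iota|\eta]$ and $\partial_a^2\lambda=\mathrm{Var}_\rho(\iota|\eta)$, differentiation gives

$$\begin{aligned}R&=E_\rho\iota,& W&=\mathrm{Var}_\rho\,\iota &&(\rho\le0),\\ R&=E_\rho[a\iota-\lambda],& W&=a^3V+\mathrm{Var}_\rho\big(aE_\rho[\iota|\eta]-\lambda\big)&&(\rho\ge0).\end{aligned} \tag{4}$$

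By (N2), $V>0$, and hence $W>0$. So $R_\rho$ is continuous and strictly decreasing, with $R_0=C$. Also $R_1>0$, since it is a mean relative entropy between distinct laws.

For a single type, put

$$\Lambda=\sum_i\lambda(\eta_i),\qquad \bar\ell=\sum_iE_\rho[\iota|\eta_i],\qquad K=\frac{Z^a}{\int e^{a\ell(\theta)}\,d\theta/2\pi}.$$

For any function $g\ge0$,

$$E_q[Z^ag(Z)|\boldsymbol\eta]=e^{\Lambda}E_\rho[Kg(Z)|\boldsymbol\eta]. \tag{5}$$

To see this, write $Z^a=K\int e^{a\ell(\theta)}d\theta/2\pi$. A common rotation of the preferred directions preserves their law and leaves $K$ and $Z$ unchanged. Every $\theta$ therefore contributes as much as $\theta=0$, which is (5). This device is borrowed from the theory of scan statistics [16].

The angle now enters through $K$, which is close to the number

$$\kappa=\big[a\,(2\pi NJ)^{1-a}\big]^{1/2}\quad(d=1),\qquad \kappa=1\quad(d=0).$$

The two lemmas below are proved in the appendices. They hold for every sequence $\rho_N\in[-1,1]$ and every $1\le r<\infty$.

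**Lemma 1.** Let $d=1$ and $S=\ell'(0)/\sqrt N$. In $L^r(P_\rho)$,

$$K/\kappa\to1,\qquad \ln Z-\ell(0)+\tfrac12\ln(2\pi NJ)-\frac{S^2}{2J}\to0 .$$

For $d=0$ we have $K=1$ and $\ln Z=\ell(0)$ exactly.

**Lemma 2.** Let $k_N\to k$ uniformly, with $k$ continuous and $|k_N(v)|\le c/(1+v^2)$. Then

$$E_\rho[K\,k_N(\ln Z-u)|\boldsymbol\eta]=\frac{\kappa}{\sqrt{2\pi NV}}\Big[e^{-(u-\bar\ell)^2/2NV}\int k+e_N(u)\Big],$$

where $\sup_u|e_N(u)|\to0$ in $L^r(P_\rho)$.

**Choice of the tilt.** In Secs. II C and III A, $\rho$ is the minimizer of $p^\rho G_\rho^N$ on $[-1,1]$. Thus $NR_\rho=\ln p$ if this equation has a solution, and $\rho=\pm1$ otherwise. Put

$$\Delta=|\ln p-NR|,\qquad \Xi=\int_0^\infty\exp\Big[-(1-|\rho|)v-\frac{(v-\Delta)^2}{2NW}\Big]dv. \tag{6}$$

Since $\Delta=0$ unless $|\rho|=1$,

$$\Xi\ge c\min\big\{(1-|\rho|)^{-1},\sqrt N\big\}. \tag{7}$$

If $|\rho|$ stays away from 1, then $(1-|\rho|)\,\Xi\to1$.

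### C. The first deviation from the linear rise

Suppose that $\ln p\ge N(C+\delta)$ for a fixed $\delta>0$. Then $\rho<0$, and $a\in(1,2]$ stays away from 1.

**Reduction to one type.** Put $X=(Z-1)/p$ and $A(t)=E_q[F(tX)|\boldsymbol\eta]\ge0$. Put also

$$h(y)=(1+y)\ln(1+y)-y=\int_0^\infty e^{-t}F(ty)\frac{dt}{t^2}.$$

Since $1+A(t)=e^{t/p}(1-\psi(t/p))$, the inner integral for $D$ in (3) is

$$D(\boldsymbol\eta)=\int_0^\infty e^{-t}\big[(1+A)^p-1\big]\frac{dt}{t^2}\ \ge\ \int_0^\infty e^{-t}pA\,\frac{dt}{t^2}=p\,E_q[h(X)|\boldsymbol\eta]=:D_*(\boldsymbol\eta).$$

Three estimates show that this bound is sharp.

(i) *Always $D(\boldsymbol\eta)\le cD_*(\boldsymbol\eta)$.* We use symmetry among the types and Jensen's inequality, a standard step in soft covering. All averages in the next line are conditional on $\boldsymbol\eta$:

$$D(\boldsymbol\eta)=E_q[Z_1\ln\bar Z]\le E_q[(1+pX)\ln(1+X)]\le p\,E_q[X\ln(1+X)].$$

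Moreover $y\ln(1+y)\le c\,h(y)$ for $y\ge-1/2$.

(ii) *The ratio $D(\boldsymbol\eta)/D_*(\boldsymbol\eta)$ tends to 1 uniformly as $D_*(\boldsymbol\eta)\to0$.* For $y\ge-1/p$ we have $F(ty)\le c(1+t)^2e^{t/p}h(y)$. Take $t_0=2\ln(1/D_*)$ and $p\ge4$. For $t\le t_0$,

$$pA(t)\le\zeta:=c(1+t_0)^2D_*^{1/2},\qquad\text{so}\qquad (1+A)^p-1\le e^\zeta pA .$$

For $t>t_0$, monotonicity of $\psi$ gives $(1-\psi(t/p))^p\le e^{\zeta-t_0}$. Hence $D(\boldsymbol\eta)\le e^\zeta(D_*+D_*^2/t_0)$, and $\zeta\to0$ with $D_*$.

(iii) *Responses with $D_*>1/N$ are negligible.* We have $h(y)\le c|y|^a$, and Jensen's inequality gives $1\le E_q[Z^a|\boldsymbol\eta]\le e^\Lambda$. Hence $D_*\le c\,p^\rho e^\Lambda$, and

$$E_q[D_*;\,D_*>1/N]\le c\,p^\rho G^N\,P_\rho\big(\Lambda>(a-1)NR-\ln(cN)\big).$$

As a function of $a$, $\lambda$ is convex and vanishes at $a=1$. It is strictly convex with positive probability. So $(a-1)R-E_\rho\lambda$ is positive, and by compactness it is bounded away from zero. The centered sum $\Lambda-NE_\rho\lambda$ has $L^r$ norms $O(\sqrt N)$. The last probability is therefore $O(N^{-r})$ for every $r$.

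Finally, $|h(X)-h(Z/p)|\le2(Z+1)/p^2$, so replacing $X$ by $Z/p$ changes $E_qD_*$ by $O(1/p)$. This is exponentially smaller than $p^\rho G^N$, because $\ln G\ge(a-1)C$. Using (5), we obtain

$$D=(1+o(1))\,p^\rho G^N\Big(E_\rho[K\,k_a(\ln Z-\ln p)]+O(N^{-r})\Big),\qquad k_a(v)=e^{-av}h(e^v). \tag{8}$$

**Evaluation.** By (4), $(\bar\ell-NR)/\sqrt N$ is asymptotically normal with variance $W-V$. Averaging Lemma 2 over the rates gives, uniformly in $u$,

$$E_\rho[K\,k_N(\ln Z-u)]=\frac{\kappa}{\sqrt{2\pi NW}}\Big[e^{-(u-NR)^2/2NW}\int k+o(1)\Big]. \tag{9}$$

If $a$ has a limit below 2, we apply (9) to $k_a$ with $u=\ln p=NR$. Two integrations by parts give

$$\int k_a=\frac1{a(a-1)}\int_0^\infty\frac{y^{1-a}}{1+y}\,dy=\frac{\pi}{a(a-1)\sin\pi(2-a)} .$$

If $a\to2$, fix a continuous probability density $k$ supported in $[-1,1]$. Since $h(y)=y^2/2+O(y^3)$ near zero, uniformly in $v$ we have

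$$k_a(v)=\frac{1+o(1)}2\int_0^\infty e^{-(2-a)u}\,k(v+u)\,du+O(e^{-|v|/2}).$$

For this $k$, the left side of (9) is nonnegative and has integral $E_\rho K\sim\kappa$ over $u$. By Scheffé's lemma, the $o(1)$ in (9) therefore also has $L^1(du)$ norm $o(\sqrt N)$. By (7), its integral against the exponential weight is $o(\Xi)$. The remainder $O(e^{-|v|/2})$ contributes $O(\kappa/\sqrt N)$, which is negligible because $\Xi\to\infty$. The average in (8) is thus asymptotic to $\kappa\,\Xi/(2\sqrt{2\pi NW})$.

The two cases combine as follows.

**Theorem 1.** Uniformly for $\ln p\ge N(C+\delta)$,

$$NC-I(p)=(1+o(1))\;p^\rho G^N\,\frac{\kappa\,\Xi}{\sqrt{2\pi NW}}\;\frac{\pi(2-a)}{a(a-1)\sin\pi(2-a)}, \tag{10}$$

where the last fraction equals $1/2$ at $a=2$.

## III. Population information in the asymptotic regime

### A. The approach to the ceiling

Suppose that $p\ge2$ and $\ln p\le N(C-\delta)$. Then $\rho\in(0,1]$ stays away from 0.

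Take $k(v)=e^{-av}(1-\exp(-e^v))$, whose integral is $\Gamma(1-a)/a$. By (5),

$$\psi(e^{-u})=e^{\Lambda-au}\,E_\rho[K\,k(\ln Z-u)|\boldsymbol\eta].$$

We introduce

$$\chi=\frac{\kappa\,\Gamma(1-a)}{a\sqrt{2\pi NV}},\qquad u=\frac{\Lambda+\ln(p\chi)+v}{a},\qquad \gamma(v)=\frac{E_\rho[K\,k(\ln Z-u)|\boldsymbol\eta]}{\chi}, \tag{11}$$

so that $\psi(e^{-u})=e^{-v}\gamma(v)/p$. Substitute $t=e^{-u}$ in (3). The resulting factor $e^{\Lambda/a}$ turns $E_q$ into $G^NE_\rho$, and we obtain the exact expression

$$H=(1+\rho)\,p^\rho G^N\chi^{1+\rho}\,T,\qquad T=E_\rho\int e^{(1+\rho)v}F_p\big(e^{-v}\gamma(v)/p\big)\,dv. \tag{12}$$

Define $Y$ by $a\bar\ell-\Lambda=NR+\sqrt N\,Y$. By (4), $Y$ is asymptotically normal with variance $W-a^3V$. Since $\ln\chi=O(\ln N)$, Lemma 2 gives

$$\sup_v|\gamma-\gamma_0|\to0\ \text{ in every }L^r,\qquad \gamma_0(v)=\exp\Big[-\frac{(v-\Delta-\sqrt N\,Y)^2}{2Na^2V}\Big]. \tag{13}$$

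In particular, $\sup\gamma$ is bounded in every $L^r$. For $0\le y\le p$ we also have

$$0\le F_p(y/p)\le\min\{y,y^2/2\},\qquad \Big|F_p(y/p)-\frac{p-1}{2p}y^2\Big|\le\frac{y^3}6. \tag{14}$$

**Case 1: $\rho$ has a limit below 1.** Then $\Delta=0$ and $p\to\infty$, so $F_p(y/p)\to F(y)$. For fixed $v$, $\gamma(v)-e^{-Y^2/2a^2V}\to0$ in probability. By (14), the averaged integrand in (12) is at most $c\min\{e^{\rho v},e^{-(1-\rho)v}\}$. Dominated convergence gives

$$T\sim E_\rho\big[e^{-Y^2/2a^3V}\big]\int_0^\infty\frac{F(y)}{y^{2+\rho}}\,dy\sim\sqrt{\frac{a^3V}{W}}\;\frac{\Gamma(1-\rho)}{\rho(1+\rho)} .$$

**Case 2: $\rho\to1$.** By (14), the region $v<0$ contributes $O(1)$, and so does the cubic error for $v>0$. Hence

$$T=\frac{p-1}{2p}\,E_\rho\int_0^\infty e^{-(1-\rho)v}\gamma(v)^2\,dv+O(1).$$

We have $|\gamma^2-\gamma_0^2|\le(\gamma+\gamma_0)\sup|\gamma-\gamma_0|$. Moreover $\int\gamma_0\,dv=a\sqrt{2\pi NV}$, and $\int\gamma\,dv$ is the same number multiplied by $E_\rho[K|\boldsymbol\eta]/\kappa$. By (13), Lemma 1 and (7), replacing $\gamma$ by $\gamma_0$ therefore costs $o(\Xi)$.

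Since $a\to1/2$, the central limit theorem for $Y$ gives, uniformly in $v$,

$$E_\rho\gamma_0(v)^2=\sqrt{a^3V/W}\;e^{-(v-\Delta)^2/2NW}+o(1).$$

The left side and the gaussian have asymptotically equal integrals. By Scheffé's lemma the error has $L^1$ norm $o(\sqrt N)$, so it too contributes $o(\Xi)$. As $\Xi\to\infty$,

$$T\sim\frac{p-1}{2p}\sqrt{a^3V/W}\;\Xi .$$

Both cases are contained in one formula.

**Theorem 2.** Uniformly for $p\ge2$ with $\ln p\le N(C-\delta)$, we have $I(p)=I(1)+\ln p-H$, where

$$H=(1+o(1))\,\frac{p-1}{p}\,p^\rho G^N\;\frac{\Gamma(2-\rho)}{\rho}\sqrt{\frac{a^3V}{W}}\left[\frac{\kappa\,\Gamma(1-a)}{a\sqrt{2\pi NV}}\right]^{1+\rho}\Xi . \tag{15}$$

For fixed $p$, and more generally for $\ln p\le N(R_1-\delta)$, we have $\rho=1$ and $\Xi\sim\sqrt{2\pi NW}$. Then

$$H\sim(p-1)\,G_1^N\times\begin{cases}\sqrt{\pi/(NV_1)}&\text{for discrete stimuli},\\[2pt] \pi\sqrt{J_1/(2V_1)}&\text{for mixed stimuli},\end{cases}\qquad G_1=\int\big\langle\sqrt{w(\eta|x)}\big\rangle^2d\eta. \tag{16}$$

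When $N^{-1}\ln p$ stays strictly between $R_1$ and $C$, the power of $N$ in (15) is $N^{-(1+\rho)/2}$ for discrete stimuli and $N^{-1/2}$ for mixed ones.

### B. From the linear to the asymptotic regime

We now allow any $p\ge1$ and use the tilt $\rho=0$, for which $K=1$ and $\Lambda=0$. Let $\Phi$ be the standard normal distribution function and $M$ the third cumulant of $\iota$ under $P_0$. Put

$$L=\begin{cases}\ln p&(d=0),\\ \ln p+\frac12\ln(2\pi NJ_0/e)&(d=1),\end{cases}\qquad z=\frac{L-NC}{\sqrt{NW_0}}. \tag{17}$$

The function $v\mapsto e^{-v}(1-\exp(-e^v))$ decreases from 1 to 0, approaching both limits exponentially. It is therefore $P(X_1>v)$ for an integrable variable $X_1$. Take $X_1$ and a copy $X_2$ independent of each other and of everything else. By (5),

$$\nu(t):=\frac{p\,\psi(t/p)}{t}=P_0\big(\ln Z-\ln p+\ln t<X_1\,\big|\,\boldsymbol\eta\big).$$

Apply Lemma 1, and the Berry–Esseen theorem to $\ell(0)$ given $\boldsymbol\eta$. For each fixed $t$ this shows that

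$$\nu(t)-\nu_0\to0\ \text{ in probability},\qquad \nu_0=\Phi\Big(\frac{\ln p-\bar\ell}{\sqrt{NV_0}}\Big).$$

Rescaling $t$ in (3) gives

$$H=E_0\int_0^\infty\nu F(t)\frac{dt}{t^2}+E_0\int_0^\infty\Big[\Big(1-\frac{t\nu}p\Big)^p-1+\nu(1-e^{-t})\Big]\frac{dt}{t^2}. \tag{18}$$

The bracket equals $F_p(t\nu/p)-\nu F(t)$, and its modulus is at most $\min\{1,t^2\}$. Also $(1-t\nu/p)^p-e^{-t\nu_0}\to0$ in probability. This is clear if $p\to\infty$, and for bounded $p$ it holds because $\nu_0\to0$. By (2), the second term of (18) is $E_0[\nu_0\ln\nu_0]+o(1)$.

For the first term, note that $F(t)/t=P(X_2\le\ln t)$. Integration over $\ln t$ therefore gives $E_0(\ln p-\ln Z+X_1-X_2)_+$. By symmetry of $X_1-X_2$,

$$E(y+X_1-X_2)_+-y_+=E(X_1-X_2-|y|)_+ ,$$

which is bounded and vanishes as $|y|\to\infty$. By Lemma 1 and the central limit theorem, $|\ln p-\ln Z|\to\infty$ in probability. The first term of (18) is thus $E_0(\ln p-\ln Z)_++o(1)$.

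By (1) and (5), $I(1)=NC-E_0\ln Z$. Hence

$$I(p)=NC-E_0(\ln Z-\ln p)_+-E_0[\nu_0\ln\nu_0]+o(1). \tag{19}$$

We next replace $\ln Z-\ln p$ by $\ell(0)-L$. For $d=0$ they are equal. For $d=1$, Lemma 1 shows that they differ by $U=(S^2/J_0-1)/2$, up to $o(1)$ in $L^1$. We have

$$\big|(y+U)_+-y_+-U\mathbf 1_{y>0}\big|\le|U|\,\mathbf 1_{|y|\le|U|}.$$

At $y=\ell(0)-L$ the right side has vanishing mean, because $U$ is bounded in $L^2$ and $|y|\to\infty$ in probability.

To treat $U\mathbf 1_{y>0}$, let $\mathcal F$ be generated by all $\eta_i$, $\varepsilon_i$ and $|\theta_i^0|$, with $\theta^0_i\in(-\pi,\pi]$. Since $f$ is even, $\ell(0)$ is determined by $\mathcal F$. Given $\mathcal F$,

$$S=N^{-1/2}\sum_i\pm|\partial_\theta\iota_i| \tag{20}$$

with independent fair signs, and this is true under every $P_\rho$. The law of large numbers gives $E_0[U|\mathcal F]\to0$ in $L^1$. The term $U\mathbf 1_{y>0}$ therefore also has vanishing mean.

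It remains to evaluate $E_0(\ell(0)-L)_+$. Let $\Phi_N$ be the distribution function of $(\ell(0)-NC)/\sqrt{NW_0}$. The summands are independent and identically distributed, with finite third moment, and are non-lattice by (N2). Esseen's expansion and the nonuniform Berry–Esseen bound [17] state that, uniformly in $y$,

$$\Phi_N(y)-\Phi(y)=\frac{M(1-y^2)\Phi'(y)}{6W_0^{3/2}\sqrt N}+o(N^{-1/2}),\qquad |\Phi_N(y)-\Phi(y)|\le\frac{c}{\sqrt N(1+|y|)^3}.$$

The second bound allows us to integrate the first in $E_0(\ell(0)-L)_+=\sqrt{NW_0}\int_z^\infty(1-\Phi_N)\,dy$. For the last term of (19), we use that $(\bar\ell-NC)/\sqrt N$ is asymptotically normal with variance $W_0-V_0$. This proves the following.

**Theorem 3.** Uniformly over all $p\ge1$,

$$I(p)=NC-\sqrt{NW_0}\,\big[\Phi'(z)-z\Phi(-z)\big]-\frac{M}{6W_0}\,z\Phi'(z)-\int\nu_z(\xi)\ln\nu_z(\xi)\,d\Phi(\xi)+o(1), \tag{21}$$

where

$$\nu_z(\xi)=\Phi\left(\frac{z\sqrt{W_0}-\xi\sqrt{W_0-V_0}}{\sqrt{V_0}}\right).$$

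Formula (21) reduces to $NC+o(1)$ in the range of Theorem 1, and to $L+o(1)$ in the range of Theorem 2. Where the two laws cross, the information lies below both by $\sqrt{NW_0/2\pi}$, less an explicit constant between $0$ and $1/e$.

### C. Gaussian versus thresholded-gaussian firing

At fixed $\sigma$ and $p$, the results above correct three conclusions of [3] about large populations.

First, for gaussian firing and discrete stimuli, $G_1=\langle e^{-(x-x')^2/8\sigma^2}\rangle$ with $x,x'$ independent. If $x$ has a square-integrable density $\varrho$, this behaves as $2\sqrt{2\pi}\,\sigma\int\varrho^2$ for small $\sigma$. The base of the exponential in [3] is half as large.

Second, for mixed stimuli with $m=1$ we have $J_0=(\eta^0)^2\langle\varepsilon^2\rangle/8\sigma^2$. The formula of [3] is then $L+\frac12$. The missing $-\frac12$ comes from the term $S^2/2J$ in Lemma 1, in agreement with [4].

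Third, the thresholded rates are functions of the gaussian rates. By the data processing inequality, they cannot carry more information at any $N$, $p$ or $\sigma$. For mixed stimuli and fixed $p$, (21) shows that the loss tends to

$$\frac12\ln\frac{\langle(\partial_\theta f)^2\rangle}{\langle(\partial_\theta f)^2\,\omega(f/\sigma)\rangle},\qquad \omega(y)=\Phi(y)-y\Phi'(y)+\frac{\Phi'(y)^2}{\Phi(-y)} .$$

Here $\omega(x/\sigma)/\sigma^2$ is the Fisher information of the thresholded law. The loss is strictly positive, since $1-\omega(y)=\Phi(-y)\,\mathrm{Var}(\xi\,|\,\xi<-y)$.

## IV. Discussion

The information curve of a large randomly tuned population is governed by three single-cell numbers, $R_1<C<R_{-1}$. To leading order, the linear rise ends at $N=(\ln p)/C$, and Theorem 3 describes the bend. The exponentially small corrections on the two sides change form at $N=(\ln p)/R_{-1}$ and $N=(\ln p)/R_1$. Theorems 1 and 2 remain valid across these two points.

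For a given distribution of mean rates, the angle affects the results in only two ways. It raises the ceiling by $\frac12\ln(2\pi NJ_0/e)$, and it introduces the factor $\kappa$. It therefore changes the powers of $N$ in the corrections while leaving their exponents intact.

Our error terms are uniform in $p$ but not in the noise, so we make no claim about $\sigma\to0$ at fixed $N$. As in [1–3], we average over the quenched variables, and an exponentially small average need not describe a typical population. We also assume that tuning is independent across types. The variant of [2,3] in which a cell keeps the same preferred direction for all types is not covered.

## Appendix A: Integration over the angle

We prove Lemma 1. Under $P_\rho$ the functions $\iota_i(\theta)$ are independent and identically distributed. They and their first three derivatives are bounded by $c(1+|\eta_i|)$, whose moments are bounded uniformly in $\rho$.

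Put $\mu(\theta)=E_\rho\iota(\theta)$. By rotation invariance, $\pi_\theta=e^{a\iota(\theta)-\lambda}$ satisfies $\langle\pi_\theta\rangle=1$ for every $\theta$ and $\eta$. Therefore

$$a[\mu(0)-\mu(\theta)]=E_\rho\big\langle\pi_0\ln(\pi_0/\pi_\theta)\big\rangle .$$

This mean relative entropy is positive for $\theta\ne0$, by (N1) and the definition of mixed stimuli. Differentiating $\langle\pi_\theta\rangle=1$ once and twice gives $\mu'(0)=0$ and $\mu''(0)=-J$. We have $J>0$, because $\partial_\theta f$ is not almost surely zero and the Fisher information is positive. By compactness, $\mu(0)-\mu(\theta)\ge c\theta^2$ on $[-\pi,\pi]$, uniformly in $\rho$.

Let $\Omega$ be the event

$$|\ell'(0)|\le N^{0.51},\qquad \sup_\theta|\ell''(\theta)-N\mu''(\theta)|\le N^{0.51}.$$

The supremum is at most $|\ell''(0)-N\mu''(0)|+\int|\ell'''-N\mu'''|\,d\theta$. All these centered sums have $L^r$ norms $O(\sqrt N)$. Hence $P_\rho(\Omega^c)=O(N^{-r})$ for every $r$.

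On $\Omega$,

$$\ell(\theta)-\ell(0)=\theta\ell'(0)+N[\mu(\theta)-\mu(0)]+O(N^{0.51}\theta^2).$$

For $|\theta|\ge N^{-0.45}$ this is at most $-cN^{0.1}$. For smaller $|\theta|$ it equals $\theta\ell'(0)-NJ\theta^2/2+O(N^{-0.35})$, and the maximum of this parabola lies at $\theta=O(N^{-0.49})$. For $\beta\in\{1,a\}$ we obtain

$$\int\frac{d\theta}{2\pi}\,e^{\beta[\ell(\theta)-\ell(0)]}=\frac{e^{\beta S^2/2J}}{\sqrt{2\pi\beta NJ}}\,\big(1+O(N^{-0.35})\big). \tag{A1}$$

This gives both assertions on $\Omega$, with errors $O(N^{-0.35})$.

Off $\Omega$, put $B=1+\sup|\ell'|$, whose $L^r$ norms are $O(N)$. Then $|\ln Z-\ell(0)|\le\pi B$ and $|S|\le B$. Restricting the integral in $K$ to within $1/B$ of the maximum of $\ell$ gives $K\le cB$. By the Cauchy–Schwarz inequality, the contribution of $\Omega^c$ to every $L^r$ norm is smaller than any power of $N$. ∎

## Appendix B: The local limit estimate

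We prove Lemma 2, adapting the Fourier method of Stone [18]. We may assume that $\rho$ converges and that $r\ge2$.

**Step 1: the sum $\ell(0)$.** Let $\phi(t)=E_\rho[e^{it(\ell(0)-\bar\ell)}|\boldsymbol\eta]$. If $\iota^{(1)},\iota^{(2)}$ are independent copies of $\iota$ given $\eta$, then

$$E_\rho|\phi(t)|^2=\big[E_\rho\cos t(\iota^{(1)}-\iota^{(2)})\big]^N .$$

The bracket is nonnegative and continuous in $(\rho,t)$. It equals $1-Vt^2+O(t^4)$ near zero, and by (N2) it is less than 1 for $t\ne0$. Since $|\phi|\le1$, on any bounded interval of $t$ we get $\|\phi(t)\|_r\le e^{-cNt^2/r}$. For fixed $t$, the law of large numbers and Lyapunov's theorem give $\phi(t/\sqrt N)-e^{-Vt^2/2}\to0$ in probability.

Suppose first that $k$ is integrable and that its Fourier transform $\hat k$ has compact support. Fourier inversion gives

$$\sup_u\left|\sqrt N\,E_\rho[k(\ell(0)-u)|\boldsymbol\eta]-\frac{e^{-(u-\bar\ell)^2/2NV}}{\sqrt{2\pi V}}\int k\right|\le\int\left|\hat k\Big(\frac t{\sqrt N}\Big)\phi\Big(\frac t{\sqrt N}\Big)-\hat k(0)e^{-Vt^2/2}\right|\frac{dt}{2\pi}.$$

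By Minkowski's inequality and dominated convergence, the right side tends to zero in $L^r$.

Taking for $k$ a Fejér kernel shows that

$$Q=\sqrt N\,\sup_uP_\rho(u\le\ell(0)\le u+1\,|\,\boldsymbol\eta)$$

is bounded in $L^r$. For any function $g$, put $\|g\|_*=\sum_{n\in\mathbb Z}\sup_{[n,n+1]}|g|$. Then

$$\sqrt N\,\sup_u E_\rho\big[\,|g(\ell(0)-u)|\;\big|\,\boldsymbol\eta\big]\le Q\,\|g\|_* . \tag{B1}$$

Uniform convergence under a common bound $c/(1+v^2)$ implies convergence in $\|\cdot\|_*$. This applies to $k_N\to k$. It also applies to the convolutions of $k$ with narrowing Fejér kernels, which have compactly supported transforms. By (B1), the lemma therefore holds with $K/\kappa$ replaced by 1 and $\ln Z$ by $\ell(0)$. This settles $d=0$.

**Step 2: the angle.** Let $d=1$, and put $y=\ell(0)-\frac12\ln(2\pi NJ)-u$. By (A1) and the uniform continuity of $k$, on $\Omega$ we have

$$\left|\frac K\kappa\,k_N(\ln Z-u)-k\Big(y+\frac{S^2}{2J}\Big)\right|\le\min\left\{o(1),\ \frac{c}{1+(y+S^2/2J)^2}\right\}, \tag{B2}$$

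where the $o(1)$ is deterministic and independent of $u$.

Let $\Omega'\in\mathcal F$ be the event

$$\Big|\frac1N\sum_i(\partial_\theta\iota_i)^2-\frac Ja\Big|\le N^{-1/3},\qquad \frac1N\sum_i|\partial_\theta\iota_i|^3\le c ,$$

with $c$ large. Its complement has probability $O(N^{-r})$ for every $r$. As in Appendix A, the contributions of $\Omega^c$ and $\Omega'^c$ are smaller than any power of $N$, uniformly in $u$.

On $\Omega'$, (20) and the Berry–Esseen theorem show that the law of $S$ given $\mathcal F$ is uniformly close to a centered normal law of variance $J/a$. Its fourth moment is bounded, so

$$P_\rho\big(S^2/2J>|y|/2\,\big|\,\mathcal F\big)\le c/y^2 .$$

Recall that $y$ is determined by $\mathcal F$, and define

$$\tilde k(y)=\int k\Big(y+\frac{\xi^2}{2a}\Big)\,d\Phi(\xi).$$

On $\Omega'$, the average of $k(y+S^2/2J)$ given $\mathcal F$ differs from $\tilde k(y)$ by at most $\min\{o(1),c/(1+y^2)\}$. The conditional average of the right side of (B2) obeys the same bound. This bound tends to zero in $\|\cdot\|_*$, so both errors are negligible by (B1).

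It remains to apply Step 1 to $\tilde k$, which satisfies the same hypotheses as $k_N$ and has $\int\tilde k=\int k$. The shift of $u$ by $\frac12\ln(2\pi NJ)$ changes the gaussian factor by only $O(N^{-1/2}\ln N)$. ∎

## References

[1] I. Samengo and A. Treves, *Representational capacity of a set of independent neurons*, arXiv:cond-mat/0201588.

[2] V. Del Prete and A. Treves, *A theoretical model of neuronal population coding of stimuli with both continuous and discrete dimensions*, arXiv:cond-mat/0103286.

[3] V. Del Prete, *A replica free evaluation of the neuronal population information with mixed continuous and discrete stimuli: from the linear to the asymptotic regime*, arXiv:cond-mat/0301457.

[4] B. S. Clarke and A. R. Barron, IEEE Trans. Inf. Theory **36**, 453 (1990); N. Brunel and J.-P. Nadal, Neural Comput. **10**, 1731 (1998).

[5] K. Kang and H. Sompolinsky, Phys. Rev. Lett. **86**, 4958 (2001).

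[6] W. Huang and K. Zhang, *Approximations of Shannon mutual information for discrete variables with applications to neural population coding*, arXiv:1903.01500.

[7] Z. Li, Y. Tian, M. P. Leighton and C. W. Lynn, *Mutual information in high-dimensional neural coding*, arXiv:2610.22206.

[8] M. Bastani Parizi, E. Telatar and N. Merhav, IEEE Trans. Inf. Theory **63**, 509 (2017).

[9] M. H. Yassaee, *Almost exact analysis of soft covering lemma via large deviation*, arXiv:1902.07956.

[10] R. G. Gallager, IEEE Trans. Inf. Theory **11**, 3 (1965).

[11] J. Scarlett, A. Martinez and A. Guillén i Fàbregas, IEEE Trans. Inf. Theory **60**, 2647 (2014).

[12] J. Honda, *Comprehensive analysis on exact asymptotics of random coding error probability*, arXiv:1707.04401.

[13] M. Hayashi and V. Y. F. Tan, IEEE Trans. Inf. Theory **63**, 975 (2017).

[14] *Finite size corrections on the boundary between the spin-glass and the ferromagnetic phases of Derrida's model*, arXiv:cond-mat/9601092.

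[15] B. Derrida, Phys. Rev. B **24**, 2613 (1981).

[16] D. Siegmund and B. Yakir, Bernoulli **6**, 191 (2000).

[17] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, Sec. XVI.4; V. V. Petrov, *Sums of Independent Random Variables*, Ch. V.

[18] C. Stone, Ann. Math. Statist. **36**, 546 (1965).
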